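\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\newcommand{\TV}[1]{|#1|_{\mathrm{TV}}}
\newcommand{\bw}{\bar w}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\bf The optimal rate in the Smoluchowski--Kramers approximation for the stochastic variational wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
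\maketitle

\begin{abstract}
We consider the periodic variational wave equation with state-dependent damping and multiplicative noise, in any space dimension and without any monotonicity of the wave speed. We construct dissipative solutions, possibly with a defect measure. We show that, as the mass $\mu$ vanishes, all such solutions approach the solution of a stochastic quasilinear parabolic equation at the optimal rate $\sqrt\mu$.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{VWE}
\mu\,\ud u^\mu_t-c(u^\mu)\dv\big(c(u^\mu)\nabla u^\mu\big)\,\ud t+\gamma(u^\mu)u^\mu_t\,\ud t=f(u^\mu)\,\ud t+h(u^\mu)\,\Phi\,\ud W
\end{equation}
on $(0,T)\times\T^d$, where $\T^d=\R^d/\mathbb Z^d$ and $d\geqslant1$. The mass $\mu$ is small, the speed $c$ and the friction $\gamma$ are positive, and $W$ is a cylindrical Wiener process. Our aim is to find the exact order of the distance between $u^\mu$ and the solution of
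\begin{equation}\label{limit}
\ud u=\Big[\tfrac{c(u)}{\gamma(u)}\dv\big(c(u)\nabla u\big)+\tfrac{f(u)}{\gamma(u)}-\tfrac{\gamma'(u)h(u)^2}{2\gamma(u)^3}\,q\Big]\ud t+\tfrac{h(u)}{\gamma(u)}\,\Phi\,\ud W,
\end{equation}
where $q(x)$ is the variance of the noise.

Without friction and forcing, \eqref{VWE} describes the director field of a nematic liquid crystal \cite{HS}. In that model $c(u)^2=k_1\sin^2u+k_2\cos^2u$, so $c'$ changes sign. Smooth solutions can break down in finite time \cite{GHZ}. For $d=1$ they can be continued as conservative solutions \cite{BZ} or, when $c$ is monotone, as dissipative solutions \cite{ZZ,BH}. Guelmame and Vovelle \cite{GV1} constructed dissipative martingale solutions for $d=1$, monotone $c$ and additive noise.

The limit $\mu\to0$ is called the Smoluchowski--Kramers approximation; see \cite{HMVW} for finite-dimensional systems with variable friction. For wave equations with constant $c$ and $\gamma$, it was justified by Cerrai and Freidlin \cite{CF} and by Salins \cite{Sal}. Br\'ehier and Lei \cite{BL} recently obtained rates in that case, for additive noise; for trace-class noise they reach every strong order below $1/2$ in $\mu$. For constant $c$ and variable friction, convergence without a rate was proved by Cerrai and Xi \cite{CX}. See also \cite{CD} for systems and \cite{LJW} for L\'evy noise.

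The work closest to ours is that of Guelmame and Vovelle \cite{GV2}. They take $d=1$, $h\equiv1$ and $c'\geqslant0$, with $\inf c'(u_0)>0$ and a further condition on $c'$ at $-\infty$. Their main result, \cite[Theorem 2.6]{GV2}, is that $u^\mu\to u$ in probability in $L^2(0,T;H^\delta)\cap L^p(0,T;L^2)$ for $\delta<1$ and $p<\infty$. The proof is by compactness and gives no rate. The sign of $c'$ is essential in it: it gives a sign to a defect measure, and the energy inequality gives the opposite sign.

We prove the following.
\begin{itemize}
\item In dimension one, the three conditions on $c'$ can be removed and the noise can be multiplicative. The convergence holds uniformly in $(t,x)$, and at the rate $\sqrt\mu$ in $L^2(0,T;H^1)$ (Theorem~\ref{thm:1d}).
\item In every dimension, under slightly stronger bounds on the coefficients, all moments of the $L^1$ error are of order $\sqrt\mu$ (Theorem~\ref{thm:SK}).
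\item The order $\sqrt\mu$ is optimal whenever the noise does not vanish initially (Theorem~\ref{thm:lower}).
\end{itemize}
These results hold in a class of solutions which contains those of \cite{GV2} and which is never empty (Theorem~\ref{thm:exist}). To our knowledge, no rate was known for a wave equation with state-dependent friction, even for constant $c$. We do not treat boundary conditions, nor noises as rough as those of \cite{BL,CX}.

The main difficulty is to identify the limit of $\mu(u^\mu_t)^2$ when $u^\mu$ is only a finite-energy solution. We compare the velocity, which has size $\mu^{-1/2}$, with an explicit Ornstein--Uhlenbeck field whose parameters are evaluated at $u^\mu$. In the energy inequality relative to this field the noise input $1/\mu$ cancels. Mollifying the field at the scale $\sqrt\mu$ then shows that the difference of the two velocities is bounded in $L^2((0,T)\times\T^d)$, and that $u^\mu$ is bounded in $L^\infty(0,T;H^1)$. The corresponding bound on $\|u^\mu\|_{H^1}$ in \cite{GV2} is $\mu^{-1/4}$. The rate follows from an $L^1$ estimate with correctors.

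Several ingredients come from earlier work. For constant coefficients, the splitting of the velocity is used by Wang, Lv and Roberts \cite{WLR}. Our correctors are in the spirit of the perturbed test functions of \cite{CD}. Relative energies are used for diffusive relaxation limits in \cite{LT}, and defects dominated by the dissipation appear in \cite{FGSW,HKS}. The $L^1$ method for the limit equation is that of \cite{HZ,CX}. The divergence form \eqref{limtheta}, and the idea that dissipation determines $\mu(u_t^\mu)^2$, are taken from \cite{GV2}.

Section~\ref{sec:main} contains the setting and the statements. Section~\ref{sec:energy} gives the basic energy bound, and Section~\ref{sec:uniform} the bounds that are uniform in $\mu$. The rates are proved in Section~\ref{sec:limit}. Solutions of \eqref{VWE} and \eqref{limit} are constructed in Appendix~\ref{app:exist}, and Appendix~\ref{app:Ito} contains an It\^o formula.

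\section{The equations and main results}\label{sec:main}

\subsection{The stochastic variational wave equation}

We write $\|\cdot\|$ and $\dual\cdot\cdot$ for the norm and the scalar product of $L^2(\T^d)$. The norm of $L^p(\T^d)$ is $\|\cdot\|_p$, and $\TV\cdot$ is the total variation of a measure. The subscript $t$ denotes a time derivative. We fix $T>0$ and $s_0=1+d/2$.

A stochastic basis is a filtered probability space, satisfying the usual conditions, with a sequence $W=(\beta_k)_{k\geqslant1}$ of independent Wiener processes relative to the filtration. We set
\[
B=\Phi W=\sum_k\sigma_k\beta_k,\qquad q=\sum_k\sigma_k^2,
\]
and assume throughout that, for some $\ell\in[2,\infty)$ with $\ell>d$,
\begin{equation}\label{noise}
\sum_k\|\sigma_k\|^2_{W^{1,\ell}(\T^d)}<\infty.
\end{equation}
Then $B$ is a Wiener process in $W^{1,\ell}\subset L^\infty\cap H^1$. We consider two sets of conditions on the coefficients. The first is always in force.
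\begin{itemize}
\item[(H1)] The functions $c,\gamma,h\in C^2(\R)$ and their first derivatives are bounded, $\inf c>0$, $\gamma_1:=\inf\gamma>0$, and $f$ is Lipschitz continuous.
\item[(H2)] The functions $c''$, $\gamma''$, $h''$ and $fc'$ are bounded.
\end{itemize}
The speed of the liquid crystal model is admissible. The initial data are deterministic and satisfy
\begin{equation}\label{data}
u^\mu(0)=u_0\in H^1(\T^d),\qquad u_t^\mu(0)=v_0^\mu,\qquad \sup_{0<\mu\leqslant1/2}\sqrt\mu\,\|v_0^\mu\|<\infty .
\end{equation}
We always take $\mu\in(0,1/2]$. The constants $C,c_*>0$ may depend on the above data and on moment exponents, but never on $\mu$ or on the choice of a solution.

\subsection{A change of unknown}

Let $\mathcal C(u)=\int_0^uc$, and set
\[
w=\mathcal C(u^\mu),\qquad V=w_t,\qquad \bw=\mathcal C(u).
\]
We define functions of the new variable by
\[
(m,\,g,\,\lambda,\,F,\,H,\,S)=\Big(\frac1{c^2},\ \frac\gamma{c^2},\ \gamma,\ \frac fc,\ \frac hc,\ \frac{hc}\gamma\Big)\circ\mathcal C^{-1},\qquad \Theta(\xi)=\int_0^\xi g.
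\]
Thus $g=m\lambda$ and $H=gS$. When no argument is shown, these functions and their derivatives are evaluated at $w$. Dividing \eqref{VWE} by $c(u^\mu)$ gives formally
\begin{equation}\label{weq}
\ud(\mu mV)=\big[\Delta w-gV+\tfrac\mu2m'V^2+F+\nu\big]\ud t+H\,\ud B
\end{equation}
with $\nu=0$. The energy is
\[
\mathcal E=\frac12\int_{\T^d}\big(\mu mV^2+|\nabla w|^2\big)\ud x=\frac12\int_{\T^d}\big(\mu(u^\mu_t)^2+c(u^\mu)^2|\nabla u^\mu|^2\big)\ud x.
\]
By It\^o's formula, \eqref{limit} is equivalent to
\begin{equation}\label{limtheta}
\ud\Theta(\bw)=\big[\Delta\bw+G(x,\bw)\big]\ud t+H(\bw)\,\ud B,\qquad G(x,\cdot)=F+\tfrac14m'\lambda S^2q(x).
\end{equation}
The function $G$ has linear growth and is locally Lipschitz in its second variable, uniformly in $x$. Under (H2) it is globally Lipschitz, and $m,g,\lambda,H,S$ have bounded second derivatives.

\subsection{Global solutions}

Fix a constant $\kappa>0$ such that $\kappa|c'|\leqslant\gamma c^2$, that is, $\kappa|m'|\leqslant2g$.

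\begin{definition}[Dissipative solution]\label{def:sol}
A dissipative solution of \eqref{VWE}, \eqref{data} consists of a stochastic basis, an adapted process $u^\mu$, and a progressively measurable $H^{-s_0}$-valued process $\nu$, such that almost surely:
\begin{enumerate}
\item $w$ and $V=w_t$ are weakly continuous on $[0,T]$ with values in $H^1$ and $L^2$ respectively, and $(w,V)(0)=(\mathcal C(u_0),c(u_0)v_0^\mu)$;
\item $\nu(t)$ is a finite signed measure for a.e.\ $t$, and \eqref{weq} holds after integration in time against any $\varphi\in C^\infty(\T^d)$;
\item for all $t\in[0,T]$,
\begin{equation}\label{EI}
\mathcal E(t)+\int_0^t\Big[\dual{gV}V+\frac\kappa\mu\TV\nu\Big]\ud s\leqslant\mathcal E(0)+\int_0^t\Big[\frac1{2\mu}\int_{\T^d}\frac{H^2q}m\,\ud x+\dual FV\Big]\ud s+\int_0^t\dual V{H\,\ud B}.
\end{equation}
\end{enumerate}
\end{definition}

\begin{remark}[Weak solutions]\label{rk:weak}
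Suppose that $u^\mu$ satisfies item 1, the inequality \eqref{EI} with $\nu=0$, and \eqref{VWE} in the sense of distributions, where $c\dv(c\nabla u)$ means $\dv(c^2\nabla u)-cc'|\nabla u|^2$. Proposition~\ref{pro:Ito}, with $P=\mu u_t^\mu$ and $\phi=\varphi/c(u^\mu)$, gives \eqref{weq} with $\nu=0$. So $u^\mu$ is a dissipative solution. This covers the weak martingale solutions of \cite[Definition 2.2]{GV2}: by the continuity in time required there, one may let the initial time tend to $0$ in their energy inequality, which gives \eqref{EI}.
\end{remark}

\begin{thm}[Global existence]\label{thm:exist}
Assume {\rm(H1)}. For every $d\geqslant1$ and every $\mu$, there is a dissipative solution.
\end{thm}

We do not claim that one can take $\nu=0$ in general. The bound \eqref{main1} below shows that $\nu$ is of order $\mu$.

\begin{pro}[The limit equation]\label{pro:limit}
Assume {\rm(H1)}, and either {\rm(H2)} or $d=1$. On any stochastic basis there is a unique adapted process $u$ with $u(0)=u_0$ and $\bw\in C([0,T];H^1)\cap L^2(0,T;H^2)$ a.s., which satisfies \eqref{limit} in $L^2(\T^d)$. Its law does not depend on the basis, and
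\[
\bar Z:=1+\sup_{[0,T]}\|\bw\|_{H^1}^2+\int_0^T\|\bw\|^2_{H^2}\,\ud t
\]
has finite moments of all orders.
\end{pro}

\subsection{The small-mass limit}

In the following statements $u^\mu$ is any dissipative solution, and $u$ solves \eqref{limit} on the same stochastic basis. This basis may depend on $\mu$.

\begin{thm}[Smoluchowski--Kramers approximation]\label{thm:SK}
Let $d\geqslant1$ and assume {\rm(H1)} and {\rm(H2)}. For every $p\in[1,\infty)$,
\begin{align}
\E\Big[\sup_{[0,T]}\|u^\mu\|_{H^1}+\frac1\mu\int_0^T\TV\nu\,\ud t\Big]^p&\leqslant C,\label{main1}\\
\sup_{t\in[0,T]}\E\|u^\mu(t)-u(t)\|_1^p&\leqslant C\mu^{p/2},\label{main2}\\
\E\sup_{t\in[0,T]}\|u^\mu(t)-u(t)\|_1^p&\leqslant C\big(\mu|\log\mu|\big)^{p/2}.\label{main3}
\end{align}
\end{thm}

By the Gagliardo--Nirenberg inequality, it follows that for every $\delta\in[0,1)$
\[
\E\sup_{[0,T]}\|u^\mu-u\|_{H^\delta}^p\leqslant C\big(\mu|\log\mu|\big)^{p(1-\delta)/(d+2)}.
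\]

\begin{thm}[Dimension one]\label{thm:1d}
Let $d=1$ and assume only {\rm(H1)}. Set
\[
\mathcal R^\mu=\frac{\|u^\mu-u\|_{L^2(0,T;H^1)}}{\sqrt\mu}+\frac{\|u^\mu-u\|_{C([0,T];L^2)}}{\sqrt{\mu|\log\mu|}}+\sup_{[0,T]}\|u^\mu\|_{H^1}.
\]
Then $\lim_{A\to\infty}\limsup_{\mu\to0}\Pro(\mathcal R^\mu>A)=0$. In particular, $u^\mu-u\to0$ in probability, uniformly on $[0,T]\times\T$.
\end{thm}

The assumptions of \cite[Theorem 2.6]{GV2} imply \eqref{noise} and (H1) with $h\equiv1$, and our $u$ is a weak solution of \eqref{limit} in the sense of that paper. By Remark~\ref{rk:weak}, Theorem~\ref{thm:1d} therefore contains that result.

\begin{thm}[Optimality]\label{thm:lower}
Assume {\rm(H1)}, and either {\rm(H2)} or $d=1$. If $q\,h(u_0)^2$ is not a.e.\ zero, then for all small $\mu$
\[
\E\int_0^T\|u^\mu-u\|_1\,\ud t\geqslant c_*\sqrt\mu.
\]
\end{thm}

\begin{remark}
The logarithm in \eqref{main3} is also necessary. Take $c=\gamma=h=1$, $f=0$, $B=\beta_1$ and zero data. The spatially constant solution satisfies $u-u^\mu=U(t):=\int_0^te^{-(t-s)/\mu}\ud\beta_1$. The variables $U((j+1)\mu)-e^{-1}U(j\mu)$ are independent centred Gaussians with variance $\mu(1-e^{-2})/2$. Hence $\E\sup_{[0,T]}|U|\geqslant c_*\sqrt{\mu|\log\mu|}$ for small $\mu$.
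\end{remark}

\section{The energy estimates}\label{sec:energy}

We shall use the following form of Gr\"onwall's lemma several times.

\begin{lem}\label{lem:G}
Let $\tau\leqslant T$ be a stopping time. Let $X,b\geqslant0$ be progressively measurable, and let $X$ have bounded, lower semicontinuous paths. Let $D\geqslant0$ be non-decreasing, $M$ a continuous local martingale with $M(0)=0$, and $A\geqslant0$ a random variable. Assume that $\int_0^\tau b\,\ud t\leqslant K$ for a constant $K$, and that on $[0,\tau]$
\[
X(t)+D(t)\leqslant A+\int_0^tbX\,\ud s+M(t),\qquad \ud\langle M\rangle\leqslant bX^2\,\ud t.
\]
Then $\E[\sup_{[0,\tau]}X+D(\tau)]^p\leqslant C(p,K)\,\E A^p$ for all $p\geqslant1$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:G}]
We may assume $A\in L^p(\Omega)$. After stopping when $\int_0^tbX\,\ud s+|M(t)|$ reaches $n$, we may also assume $\sup_{[0,\tau]}X\in L^p(\Omega)$; the general case follows as $n\to\infty$. Let $\tau_j=\tau\wedge\inf\{t:\int_0^tb\geqslant j\eps\}$ and $x_j=\|\sup_{[0,\tau_j]}X\|_{L^p(\Omega)}$. Then $x_0\leqslant\|A\|_{L^p(\Omega)}$. The Burkholder--Davis--Gundy inequality gives
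\[
x_{j+1}\leqslant\|A\|_{L^p(\Omega)}+(K+C_p\sqrt K)\,x_j+(\eps+C_p\sqrt\eps)\,x_{j+1}.
\]
Choose $\eps$ with $\eps+C_p\sqrt\eps\leqslant1/2$. Since $\tau_j=\tau$ for $j>K/\eps$, induction bounds $\sup_{[0,\tau]} X$. The assumed inequality then bounds $D(\tau)$.
\end{proof}

\begin{pro}[Energy estimate]\label{pro:crude}
Under {\rm(H1)}, every dissipative solution satisfies, for all $p\geqslant1$,
\[
\E\Big[\sup_{[0,T]}\big(\mu\|V\|^2+\|w\|_{H^1}^2\big)+\int_0^T\big(\|V\|^2+\mu^{-1}\TV\nu\big)\ud t\Big]^p\leqslant C\mu^{-p}.
\]
\end{pro}

\begin{proof}[Proof of Proposition~\ref{pro:crude}]
Add $\frac12\|w(t)\|^2=\frac12\|w(0)\|^2+\int_0^t\dual wV\ud s$ to \eqref{EI}, and use
\[
\dual{F+w}V\leqslant\tfrac12\dual{gV}V+C(1+\|w\|^2).
\]
Let $X=\mu^{-1}+\mu\|V\|^2+\|w\|_{H^1}^2$. The bracket of the martingale in \eqref{EI} has density at most $C\|V\|^2\leqslant CX^2$. We conclude by Lemma~\ref{lem:G}, with $A=C/\mu$ and $b=C$.
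\end{proof}

\section{Uniform estimates}\label{sec:uniform}

\subsection{Control of the noise}

Set $B(t)=0$ for $t<0$, and define the continuous adapted process
\[
\zeta(t)=1+\frac1{\sqrt\mu}\int_0^\infty e^{-\gamma_1s/2}\,\|B(t)-B(t-\mu s)\|_{W^{1,\ell}}\,\ud s.
\]

\begin{lem}\label{lem:zeta}
For all $p\geqslant1$ we have $\sup_{t\leqslant T}\E\zeta(t)^p\leqslant C$ and $\E\sup_{[0,T]}\zeta^p\leqslant C|\log\mu|^{p/2}$. Moreover, there is a constant $K$ such that the stopping time
\[
\tau_\mu=T\wedge\inf\Big\{t:\ \zeta(t)\geqslant\mu^{-1/4}\ \text{ or }\ \int_0^t\zeta^4\,\ud s\geqslant K\Big\}
\]
satisfies $\Pro(\tau_\mu<T)\leqslant C_n\mu^n$ for every $n\geqslant1$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:zeta}]
The variables
\[
\xi_j=\mu^{-1/2}\sup_{j\mu\leqslant t\leqslant(j+1)\mu}\|B(t)-B(j\mu)\|_{W^{1,\ell}},\qquad j\geqslant0,
\]
are independent. Their common law does not depend on $\mu$, and has Gaussian tails by Fernique's theorem. For $t\in[i\mu,(i+1)\mu]$, the norm of $B(t)-B(t-\mu s)$ is at most $2\sqrt\mu\sum\xi_j$, the sum being over $0\leqslant j\leqslant i$ with $i-j\leqslant s+1$. Therefore
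\[
\zeta(t)\leqslant1+C\sum_{j=0}^ie^{-\gamma_1(i-j)/2}\xi_j.
\]
This gives the first bound, as well as
\[
\sup_{[0,T]}\zeta\leqslant C\Big(1+\max_{j\leqslant T/\mu}\xi_j\Big),\qquad\int_0^T\zeta^4\,\ud t\leqslant C\mu\sum_{j\leqslant T/\mu}(1+\xi_j^4).
\]
The second bound follows from the Gaussian tails, and it implies $\Pro(\sup\zeta\geqslant\mu^{-1/4})\leqslant C_n\mu^n$. Finally, the Marcinkiewicz--Zygmund inequality gives $\E|\mu\sum_{j\leqslant T/\mu}(\xi_j^4-\E\xi_j^4)|^{2n}\leqslant C_n\mu^n$. Hence $\Pro(\int_0^T\zeta^4\geqslant K)\leqslant C_n\mu^n$ if $K$ is large enough.
\end{proof}

From here until the end of Section~\ref{sec:rates}, we work on an interval $[0,\tau]$ in one of two cases.
\begin{itemize}
\item[(a)] (H2) holds and $\tau=\tau_\mu$.
\item[(b)] $d=1$, a number $R>\|w(0)\|_{H^1}$ is fixed, and
\[
\tau=\tau_\mu\wedge\inf\{t:\ \|\bw(t)\|_{H^1}\geqslant R\ \text{ or }\ \|w(t)-\bw(t)\|_\infty\geqslant1\}.
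\]
\end{itemize}
In case (b), $w$ is continuous in $(t,x)$, and $w,\bw$ stay in a fixed compact interval up to time $\tau$. On that interval the bounds of (H2) hold with constants depending on $R$. We let all constants depend on $R$ in this case. In both cases
\begin{equation}\label{good}
\sqrt\mu\,\zeta\leqslant\mu^{1/4}\ \text{ on }[0,\tau],\qquad\int_0^\tau\zeta^4\,\ud t\leqslant K.
\end{equation}
We write $N=(1+\|w\|_{H^1}^2)^{1/2}$. By \eqref{noise}, every bounded Lipschitz function $a$ satisfies
\begin{equation}\label{HSbound}
\sum_k\|a(w)\sigma_k\|_{H^1}^2\leqslant CN^2.
\end{equation}

\subsection{The fast part of the velocity}

Let $\psi(s,\xi)=S(\xi)\lambda(\xi)^2e^{-\lambda(\xi)s}$ and
\[
\mathcal Y(t,x,\xi)=\frac1\mu\int_0^\infty\psi(s,\xi)\big[B(t,x)-B(t-\mu s,x)\big]\ud s.
\]
For fixed $\xi$, this is the Ornstein--Uhlenbeck process $\mu\,\ud\mathcal Y=\lambda(\xi)(S(\xi)\,\ud B-\mathcal Y\,\ud t)$ started from $0$. We define
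\[
y=\mathcal Y(t,x,w(t,x)),\qquad\hat y=\partial_\xi\mathcal Y(t,x,w(t,x)),\qquad v=V-y.
\]

\begin{lem}\label{lem:y}
On $[0,\tau]$ we have
\begin{gather}
\|y\|_\infty+\|\hat y\|_\infty\leqslant C\mu^{-1/2}\zeta,\qquad\|y\|_{H^1}+\|\hat y\|_{H^1}\leqslant C\mu^{-1/2}\zeta N,\label{ybound}\\
\mu\,\ud y=\big[-\lambda y+\mu\hat yV\big]\ud t+\lambda S\,\ud B,\qquad y(0)=0.\label{yeq}
\end{gather}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:y}]
We have $|\partial_\xi^j\psi|\leqslant Ce^{-\gamma_1s/2}$ for $j\leqslant2$. So \eqref{ybound} follows from the chain rule and the inequality $\|ab\|_{H^1}\leqslant\|a\|_\infty\|b\|_{H^1}+\|a\|_{H^1}\|b\|_\infty$. Next,
\[
\mu\mathcal Y(t,x,\xi)=(\lambda S)(\xi)B(t,x)-\frac{(\lambda^2S)(\xi)}\mu\int_0^te^{-\lambda(\xi)(t-s)/\mu}B(s,x)\,\ud s.
\]
The last term is $C^1$ in $(t,\xi)$, and $t\mapsto w(t,x)$ is absolutely continuous for a.e.\ $x$. Hence \eqref{yeq} follows from the product rule applied to $(\lambda S)(w)B$ and the ordinary chain rule.
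\end{proof}

\subsection{The relative energy}

The next result is the core of the paper.

\begin{pro}[Uniform bound]\label{pro:uniform}
There is $\mu_0>0$ such that, for $\mu\leqslant\mu_0$, the random variable
\[
Z=\sup_{[0,\tau]}\big(N^2+\mu\|v\|^2\big)+\int_0^\tau\big(\|v\|^2+\mu^{-1}\TV\nu\big)\ud t
\]
satisfies $\E Z^p\leqslant C$ for all $p\geqslant1$.
\end{pro}

\begin{proof}[Proof of Proposition~\ref{pro:uniform}]
Let $J=e^{\mu\Delta}$ and $Q=(1-\Delta)J$. Both operators are self-adjoint, $J$ is a contraction of $L^2$ and of $L^\infty$, and
\begin{equation}\label{J}
\|(1-J)\phi\|\leqslant\sqrt\mu\,\|\phi\|_{H^1},\qquad\|Q\phi\|\leqslant\frac C{\sqrt\mu}\|\phi\|_{H^1},\qquad|\dual{Q\phi}{\tilde\phi}|\leqslant\|\phi\|_{H^1}\|\tilde\phi\|_{H^1}.
\end{equation}
Set $Y=Jy$ and $e=V-Y$. By \eqref{ybound} and \eqref{J},
\begin{equation}\label{ev}
\|e-v\|\leqslant C\zeta N,\qquad\|Y\|_\infty\leqslant C\mu^{-1/2}\zeta,\qquad\|V\|\leqslant\|e\|+C\mu^{-1/2}\zeta.
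\end{equation}

\textbf{Step 1. The relative energy inequality.} By \eqref{yeq}, $\mu\,\ud Y=a\,\ud t+\sum_kb_k\,\ud\beta_k$, where
\[
a=J(-\lambda y+\mu\hat yV),\qquad b_k=J(\lambda S\sigma_k).
\]
Proposition~\ref{pro:Ito} and \eqref{weq} give
\begin{align*}
\ud\dual{\mu mV}Y={}&\Big[-\dual{\nabla w}{\nabla Y}+\dual{-gV+\tfrac\mu2m'V^2+F+\nu}Y+\dual{mV}a+\tfrac1\mu\sum_k\dual{H\sigma_k}{b_k}\Big]\ud t\\
&+\sum_k\big[\dual{H\sigma_k}Y+\dual{mV}{b_k}\big]\ud\beta_k.
\end{align*}
It\^o's formula gives
\[
\ud\,\tfrac\mu2\dual{mY}Y=\Big[\tfrac\mu2\dual{m'VY}Y+\dual{mY}a+\tfrac1{2\mu}\sum_k\dual{mb_k}{b_k}\Big]\ud t+\sum_k\dual{mY}{b_k}\,\ud\beta_k.
\]
Consider
\[
\mathcal H_0=\tfrac\mu2\dual{me}e+\tfrac12\|w\|_{H^1}^2=\mathcal E-\dual{\mu mV}Y+\tfrac\mu2\dual{mY}Y+\tfrac12\|w\|^2.
\]
Let $\chi_k=(1-J)(\lambda S\sigma_k)$, so that $H\sigma_k-mb_k=m\chi_k$. We combine the two identities above with \eqref{EI} and with $\ud\frac12\|w\|^2=\dual w{e+Y}\ud t$. The three It\^o terms form a square, and we obtain
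\begin{multline}\label{REI}
\mathcal H_0(t)+\int_0^t\Big[\dual{ge}e+\frac\kappa\mu\TV\nu\Big]\ud s\leqslant\mathcal H_0(0)+\sum_k\int_0^t\dual{me}{\chi_k}\,\ud\beta_k\\
+\int_0^t\Big[\dual{\mathcal F}e-\dual\nu Y+\frac1{2\mu}\sum_k\dual{m\chi_k}{\chi_k}+\dual{Qw}y\Big]\ud s,
\end{multline}
where
\[
\mathcal F=F+w-gY-ma-\tfrac\mu2m'VY=F+w-m\big[\lambda Jy-J(\lambda y)\big]-\mu mJ(\hat yV)-\tfrac\mu2m'VY.
\]

\textbf{Step 2. The lower-order terms.} We have $\lambda Jy-J(\lambda y)=(1-J)(\lambda y)-\lambda(1-J)y$. By \eqref{ybound} and \eqref{J}, the $L^2$ norm of this function is at most $C\zeta N$. With \eqref{good} and \eqref{ev}, we get
\begin{equation}\label{Fbound}
\|\mathcal F\|\leqslant C\zeta N+C\sqrt\mu\,\zeta\|V\|\leqslant C\zeta^2N+C\mu^{1/4}\|e\|.
\end{equation}
Using also \eqref{HSbound}, we have
\begin{equation}\label{chibound}
|\dual\nu Y|\leqslant C\mu^{1/4}\,\mu^{-1}\TV\nu,\qquad\sum_k\|\chi_k\|^2\leqslant C\mu N^2.
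\end{equation}

\textbf{Step 3. The oscillating term.} The term $\dual{Qw}y$ has size $\mu^{-1/2}$, so we integrate it by parts in time. Let $\alpha=y/\lambda$ and $\hat\alpha=\hat y/\lambda-\lambda'y/\lambda^2$. They satisfy the bounds \eqref{ybound}, and \eqref{yeq} becomes
\[
y\,\ud t=S\,\ud B-\mu\,\ud\alpha+\mu\hat\alpha V\,\ud t.
\]
Consequently,
\begin{equation}\label{IBP}
\dual{Qw}y\,\ud t=-\mu\,\ud\dual{Qw}\alpha+\mu\big[\dual V{Q\alpha}+\dual{Qw}{\hat\alpha V}\big]\ud t+\dual{Qw}{S\,\ud B}.
\end{equation}
Write $V=y+v$. We use the third bound in \eqref{J} for the terms containing $y$, and the second for those containing $v$:
\begin{align}
\mu\big|\dual V{Q\alpha}+\dual{Qw}{\hat\alpha V}\big|&\leqslant\mu\|y\|_{H^1}\|\alpha\|_{H^1}+\mu N\|\hat\alpha y\|_{H^1}+C\sqrt\mu\,\|v\|\big(\|\alpha\|_{H^1}+N\|\hat\alpha\|_\infty\big)\nonumber\\
&\leqslant C\zeta^2N^2+C\zeta N\|e\|.\label{oscbound}
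\end{align}
The boundary term satisfies $\mu|\dual{Qw}\alpha|\leqslant C\mu^{1/4}N^2$, and it vanishes at $t=0$.

\textbf{Step 4. Conclusion.} Let $X=N^2+\mu\|e\|^2$. For small $\mu$ we have $1+\mathcal H_0+\mu\dual{Qw}\alpha\geqslant c_*X$. Also $\mathcal H_0(0)\leqslant C$, by \eqref{data}. Insert \eqref{Fbound}--\eqref{oscbound} in \eqref{REI}, and absorb the terms carrying a factor $\mu^{1/4}$ in the left-hand side. By Young's inequality,
\[
X(t)+\int_0^t\big(\|e\|^2+\mu^{-1}\TV\nu\big)\ud s\leqslant C+C\int_0^t\zeta^4X\,\ud s+M(t).
\]
Here $M$ is a constant multiple of the sum of the martingales in \eqref{REI} and \eqref{IBP}. By \eqref{HSbound} and \eqref{chibound},
\[
\ud\langle M\rangle\leqslant C\big(\mu\|e\|^2N^2+N^4\big)\ud t\leqslant CX^2\,\ud t.
\]
Lemma~\ref{lem:G} applies, thanks to \eqref{good}. This proves the claim with $e$ in place of $v$. We conclude by \eqref{good} and the inequality $\|v\|^2\leqslant2\|e\|^2+C\zeta^2N^2$.
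\end{proof}

\section{The small-mass limit: the Smoluchowski--Kramers approximation}\label{sec:limit}

In Sections~\ref{sec:error} and~\ref{sec:rates} we assume $\mu\leqslant\mu_0$.

\subsection{The equation for the error}\label{sec:error}

We introduce the correctors and the corrected error
\[
z=\frac{\mu^2m'}{4\lambda}\,y^2,\qquad\Upsilon=\mu my+z,\qquad r=\Theta(w)+\Upsilon-\Theta(\bw),\qquad P=\mu mv.
\]
Note that $r(0)=0$. Put $\omega=|r|+\sqrt\mu\,\zeta$. By \eqref{good} and \eqref{ybound}, on $[0,\tau]$,
\begin{equation}\label{Ups}
\|\Upsilon\|_\infty\leqslant C\sqrt\mu\,\zeta,\qquad\|\Upsilon\|_{H^1}\leqslant C\sqrt\mu\,\zeta N,\qquad|w-\bw|\leqslant C\omega,\qquad\|P\|^2\leqslant C\mu Z.
\end{equation}
From \eqref{yeq} and It\^o's formula,
\begin{align*}
\ud(\mu my)&=\big[-gy+\mu(m'y+m\hat y)V\big]\ud t+H\,\ud B,\\
\ud z&=\big[\tfrac14m'\lambda S^2q-\tfrac\mu2m'y^2+\hat zV\big]\ud t+\tfrac\mu2m'Sy\,\ud B,
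\end{align*}
where $\hat z=\mu^2\big[(\frac{m'}{4\lambda})'y^2+\frac{m'}{2\lambda}y\hat y\big]$ satisfies $|\hat z|\leqslant C\mu\zeta^2$. The second identity is the one that turns $\frac\mu2m'y^2$ into the noise-induced drift.

Combining these identities with $\ud\Theta(w)=gV\ud t$, \eqref{weq} and \eqref{limtheta}, we find
\begin{align}
\ud r&=r_0\,\ud t+\varsigma\,\ud B,\label{req}\\
\ud P&=\big[\Delta(w-\bw)+G(x,w)-G(x,\bw)+\rho+\nu-r_0\big]\ud t,\label{Peq}
\end{align}
where
\begin{align*}
r_0&=gv+\mu(m'y+m\hat y)V+\tfrac14m'\lambda S^2q-\tfrac\mu2m'y^2+\hat zV-\Delta\bw-G(x,\bw),\\
\varsigma&=H(w)-H(\bw)+\tfrac\mu2m'Sy,\\
\rho&=\tfrac\mu2m'(v^2+2yv)+\hat zV.
\end{align*}
On $[0,\tau]$ the function $\varsigma$ is bounded, and \eqref{good}, \eqref{ybound} and \eqref{Ups} give
\begin{equation}\label{rbounds}
\|r_0\|\leqslant C\big(\|v\|+\zeta^2+\|\bw\|_{H^2}\big),\qquad|\varsigma|\leqslant C\omega,\qquad|\rho|\leqslant C\big(\mu v^2+\sqrt\mu\,\zeta|v|+\sqrt\mu\,\zeta^3\big).
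\end{equation}

The function $P$ has no spatial derivative, so we cannot use a convex function of $r+P$. We use its first-order expansion in $P$ instead.

\begin{pro}[Entropy inequality]\label{pro:entropy}
Let $\eta\in C^3(\R)$ be convex, with $\eta''$ and $\eta'''$ bounded. Assume that $\eta'(r)$ is bounded on $[0,\tau]\times\T^d$. Then, for $t\leqslant\tau$,
\[
\Big[\int_{\T^d}\big(\eta(r)+P\eta'(r)\big)\ud x\Big]_0^t+c_*\int_0^t\!\int_{\T^d}\eta''(r)|\nabla r|^2\,\ud x\,\ud s\leqslant C\int_0^t(I_1+I_2+I_3)\,\ud s+M_\eta(t),
\]
where the constants do not depend on $\eta$,
\begin{align*}
I_1&=\int_{\T^d}\eta''(r)\big[|\nabla\Upsilon|^2+\omega^2(1+|\nabla\bw|^2)\big]\ud x,\\
I_2&=\int_{\T^d}|\eta'(r)|\big(\omega+|\rho|\big)\ud x+\|\eta'(r)\|_\infty\TV\nu,\\
I_3&=\int_{\T^d}|P|\big[\eta''(r)|r_0|+|\eta'''(r)|\,\omega^2\big]\ud x,
\end{align*}
and $M_\eta$ is a continuous local martingale with $M_\eta(0)=0$ and
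\[
\ud\langle M_\eta\rangle\leqslant C\Big(\int_{\T^d}\big(|\eta'(r)|+|P|\eta''(r)\big)\omega\,\ud x\Big)^2\ud t.
\]
\end{pro}

\begin{proof}[Proof of Proposition~\ref{pro:entropy}]
By \eqref{req},
\begin{align*}
\ud\eta(r)&=\big[\eta'r_0+\tfrac12\eta''\varsigma^2q\big]\ud t+\eta'\varsigma\,\ud B,&
\ud\eta'(r)&=\big[\eta''r_0+\tfrac12\eta'''\varsigma^2q\big]\ud t+\eta''\varsigma\,\ud B.
\end{align*}
We integrate the first identity in $x$, and apply Proposition~\ref{pro:Ito} to \eqref{Peq} with $\phi=\eta'(r)$. In the sum of the two results the terms $\dual{\eta'}{r_0}$ cancel. The remaining drift is
\[
\int_{\T^d}\Big[-\eta''\nabla r\cdot\nabla(w-\bw)+\eta'\big(G(x,w)-G(x,\bw)+\rho\big)+\tfrac12\eta''\varsigma^2q+P\big(\eta''r_0+\tfrac12\eta'''\varsigma^2q\big)\Big]\ud x,
\]
plus a term bounded by $\|\eta'(r)\|_\infty\TV\nu$. The martingale is $M_\eta=\int_0^\cdot\dual{(\eta'+P\eta'')\varsigma}{\ud B}$. The definition of $r$ gives
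\[
g(w)\nabla(w-\bw)=\nabla r-\nabla\Upsilon-\big(g(w)-g(\bw)\big)\nabla\bw.
\]
By Young's inequality and \eqref{Ups},
\[
-\nabla r\cdot\nabla(w-\bw)\leqslant-c_*|\nabla r|^2+C\big(|\nabla\Upsilon|^2+\omega^2|\nabla\bw|^2\big).
\]
The other terms are estimated by $|\varsigma|+|G(x,w)-G(x,\bw)|\leqslant C\omega$. For the bracket we use $\sum_k\|\sigma_k\|_\infty^2<\infty$.
\end{proof}

\subsection{The rates of convergence}\label{sec:rates}

\begin{proof}[Proof of Theorem~\ref{thm:SK}]
For $\mu>\mu_0$ the estimates follow from Propositions~\ref{pro:limit} and~\ref{pro:crude}. Let $\mu\leqslant\mu_0$. We are in case (a).

\textbf{Step 1. The corrected error.} Take $\delta=\sqrt\mu$ and $\eta(r)=(\delta^2+r^2)^{1/2}$. Then
\[
\eta\geqslant\delta,\qquad|\eta'|\leqslant1,\qquad\eta''=\delta^2\eta^{-3},\qquad|\eta'''|\leqslant3\delta^2\eta^{-4},\qquad\omega\leqslant2\zeta\eta(r).
\]
It follows that
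\[
\eta''\leqslant\delta^{-1},\qquad\eta''\omega\leqslant2\zeta,\qquad\eta''\omega^2\leqslant4\delta\zeta^2,\qquad|\eta'''|\,\omega^2\leqslant12\zeta^2.
\]
With \eqref{Ups}, \eqref{rbounds} and $|P|\leqslant C\mu|v|$, we obtain
\begin{align*}
I_1&\leqslant C\delta\zeta^2(Z+\bar Z),\\
I_2&\leqslant C\|r\|_1+C\delta\big(\zeta^4+\|v\|^2+\mu^{-1}\TV\nu\big),\\
I_3&\leqslant C\delta\|v\|\|r_0\|+C\mu\zeta^2\|v\|\leqslant C\delta\big(\zeta^4+\|v\|^2+\|\bw\|_{H^2}^2\big).
\end{align*}
Let $X=\delta+\|r\|_1+\|P\|$. Since $\|P\|\leqslant C\delta Z$, Proposition~\ref{pro:entropy} and \eqref{good} give
\[
X(t)\leqslant C\delta(Z+\bar Z)+C\int_0^tX\,\ud s+M_\eta(t),\qquad\ud\langle M_\eta\rangle\leqslant C\zeta^2X^2\,\ud t.
\]
By Lemma~\ref{lem:G} and Propositions~\ref{pro:limit} and~\ref{pro:uniform},
\begin{equation}\label{rL1}
\E\sup_{[0,\tau_\mu]}\|r\|_1^p\leqslant C\mu^{p/2}.
\end{equation}

\textbf{Step 2. Removal of the stopping time.} On the event $\{\tau_\mu=T\}$, the quantity in brackets in \eqref{main1} is at most $CZ$. On the same event, \eqref{Ups} gives
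\[
\|u^\mu(t)-u(t)\|_1\leqslant C\|r(t)\|_1+C\sqrt\mu\,\zeta(t).
\]
So \eqref{main1}--\eqref{main3}, with the expectations restricted to this event, follow from Proposition~\ref{pro:uniform}, \eqref{rL1} and Lemma~\ref{lem:zeta}.

By Propositions~\ref{pro:limit} and~\ref{pro:crude}, all the quantities involved have $2p$-th moments bounded by $C\mu^{-2p}$. By the Cauchy--Schwarz inequality, the event $\{\tau_\mu<T\}$ contributes at most $C_n\mu^{n/2-p}$, for any $n$. This is negligible when $n$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1d}]
We are in case (b), so $\|\bw\|_{H^1}\leqslant R$ and $\|r\|_\infty\leqslant C$ on $[0,\tau]$.

\textbf{Step 1. The corrected error.} Take $\eta(r)=r^2/2$. By \eqref{Ups} and \eqref{rbounds},
\begin{align*}
I_1&\leqslant C\mu\zeta^2Z+C\|r\|_\infty^2,\\
I_2&\leqslant C\Big(\|r\|^2+\mu\zeta^2+\mu\|v\|^2+\sqrt\mu\,\|r\|\big(\zeta\|v\|+\zeta^3\big)+\TV\nu\Big)\\
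&\leqslant C\zeta^2\|r\|^2+C\mu\big(\zeta^4+\|v\|^2+\mu^{-1}\TV\nu\big),\\
I_3&\leqslant C\mu\big(\zeta^4+\|v\|^2+\|\bw\|_{H^2}^2\big).
\end{align*}
In dimension one, $\|r\|_\infty^2\leqslant\eps\|r_x\|^2+C_\eps\|r\|^2$ for every $\eps>0$. Moreover, $\frac12\|r\|^2+\dual Pr\geqslant\frac14\|r\|^2-\|P\|^2$. Thus $X=\mu+\|r\|^2+\|P\|^2$ satisfies
\[
X(t)+\int_0^t\|r_x\|^2\,\ud s\leqslant C\mu(Z+\bar Z)+C\int_0^t\zeta^2X\,\ud s+M(t),\qquad\ud\langle M\rangle\leqslant C\zeta^2X^2\,\ud t,
\]
where $M$ is a constant multiple of $M_\eta$. Lemma~\ref{lem:G} yields
\begin{equation}\label{rL2}
\E\Big[\sup_{[0,\tau]}\|r\|^2+\int_0^\tau\|r\|_{H^1}^2\,\ud t\Big]\leqslant C_R\,\mu.
\end{equation}

\textbf{Step 2. Return to $u^\mu$.} We have $\Theta(w)-\Theta(\bw)=r-\Upsilon$, and $(\Theta\circ\mathcal C)^{-1}$ has bounded first and second derivatives. Using $\|\bw\|_{H^1}\leqslant R$ and $H^1\subset L^\infty$, we get on $[0,\tau]$
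\[
\|u^\mu-u\|\leqslant C\big(\|r\|+\sqrt\mu\,\zeta\big),\qquad\|u^\mu-u\|_{H^1}\leqslant C_R\big(\|r\|_{H^1}+\sqrt\mu\,\zeta N\big).
\]
Together with \eqref{good}, \eqref{rL2}, Lemma~\ref{lem:zeta} and Proposition~\ref{pro:uniform}, this shows that
\begin{equation}\label{Rmu}
\E\big[\mathcal R^\mu\,\mathbf 1_{\{\tau=T\}}\big]\leqslant C_R.
\end{equation}

\textbf{Step 3. Removal of the stopping time.} On $[0,\tau]$ we have $\|r\|_{H^1}\leqslant C_RN$ and
\[
\|w-\bw\|_\infty\leqslant C\|r\|^{1/2}\|r\|_{H^1}^{1/2}+C_R\,\mu^{1/4}.
\]
Hence $\E\sup_{[0,\tau]}\|w-\bw\|_\infty\leqslant C_R\,\mu^{1/4}$. By the definition of $\tau$ and Markov's inequality,
\[
\Pro(\tau<T)\leqslant\Pro(\tau_\mu<T)+R^{-2}\,\E\bar Z+C_R\,\mu^{1/4}.
\]
With \eqref{Rmu}, this gives
\[
\limsup_{\mu\to0}\Pro(\mathcal R^\mu>A)\leqslant C_RA^{-1}+R^{-2}\,\E\bar Z.
\]
Let $A\to\infty$ and then $R\to\infty$. The uniform convergence follows from $\|\phi\|_\infty^2\leqslant C\|\phi\|\|\phi\|_{H^1}$.
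\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose $j$ such that $\sigma_jh(u_0)$ is not a.e.\ zero, and let $\varphi$ be its sign. Set $L=\dual u\varphi$ and $L^\mu=\dual{u^\mu}\varphi$. By \eqref{limit},
\[
\ud L=a_0\,\ud t+\sum_ka_k\,\ud\beta_k,\qquad a_k=\Big\langle\frac{h(u)}{\gamma(u)}\sigma_k,\varphi\Big\rangle\quad(k\geqslant1),
\]
and $\E\int_0^T|a_0|\,\ud t<\infty$. The process $\mathbf a=(a_k)_{k\geqslant1}$ is bounded and continuous in $\ell^2$, and $\mathbf a(0)\neq0$.

On $[t,t+\eps]$, replace $\mathbf a$ by $\mathbf a(t)$ in the stochastic integral. By It\^o's isometry, the error is $o(\sqrt\eps)$ in $L^2(\Omega)$, uniformly in $t$. The drift contributes $O(\eps)$ after integration in $t$. Therefore
\[
\lim_{\eps\to0}\frac1{\sqrt\eps}\int_0^{T-\eps}\E|L(t+\eps)-L(t)|\,\ud t=\sqrt{\frac2\pi}\int_0^T\E|\mathbf a(t)|_{\ell^2}\,\ud t=:2\theta>0.
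\]
These quantities depend only on the law of $u$, and so not on $\mu$. On the other hand, Proposition~\ref{pro:crude} gives
\[
\int_0^{T-\eps}\E|L^\mu(t+\eps)-L^\mu(t)|\,\ud t\leqslant\eps\,\E\int_0^T\|u_t^\mu\|\,\ud t\leqslant\frac{C_0\,\eps}{\sqrt\mu}.
\]
By the triangle inequality, for small $\eps$,
\[
2\,\E\int_0^T\|u^\mu-u\|_1\,\ud t\geqslant\theta\sqrt\eps-\frac{C_0\,\eps}{\sqrt\mu}.
\]
For $\eps=\mu\theta^2/(4C_0^2)$, the right-hand side equals $\theta^2\sqrt\mu/(4C_0)$.
\end{proof}

\appendix

\section{Existence of solutions}\label{app:exist}

Let $\Pi_n$ be the orthogonal projection onto the space $E_n$ of trigonometric polynomials of degree at most $n$. We view $W$ as a continuous process in an auxiliary Hilbert space $\mathfrak U_{-1}$. We use two known results.
\begin{itemize}
\item \cite[Lemma 2.1]{DGT}. Let $W_n$ and $W$ be cylindrical Wiener processes on one probability space, each with its own filtration and with a predictable integrand $\Psi_n$, respectively $\Psi$. Suppose that, in probability, $W_n\to W$ in $C([0,T];\mathfrak U_{-1})$ and $\Psi_n\to\Psi$ in $L^2(0,T)$ for the Hilbert--Schmidt norm. Then $\int_0^\cdot\Psi_n\,\ud W_n\to\int_0^\cdot\Psi\,\ud W$ in $L^2(0,T)$, in probability.
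\item \cite[Lemma 1.1]{GK}. A sequence of random elements of a Polish space converges in probability if every pair of subsequences has a further subsequence whose joint laws converge to a measure carried by the diagonal.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Here $\mu$ is fixed. An index $n$ on a coefficient means that it is evaluated at $w_n$.

\textbf{Step 1. Approximation.} We look for $w_n,V_n\in E_n$, with initial values $\Pi_nw(0)$ and $\Pi_nV(0)$, such that $\ud w_n=V_n\,\ud t$ and
\begin{equation}\label{Gal}
\ud p_n=\Pi_n\big[\Delta w_n-g_nV_n+\tfrac\mu2m_n'V_n^2+F_n\big]\ud t+\Pi_n(H_n\,\ud B),\qquad p_n=\mu\Pi_n(m_nV_n).
\end{equation}
The operator $\mathsf M_n=\Pi_nm_n$ is symmetric and positive definite on $E_n$. So \eqref{Gal} is a stochastic differential equation for $(w_n,V_n)$ with locally Lipschitz coefficients.

We apply It\^o's formula to the energy. The terms in $m_n'V_n^3$ cancel, and the It\^o correction is $\frac1{2\mu}\sum_k\dual{\mathsf M_n^{-1}\Pi_n(H_n\sigma_k)}{H_n\sigma_k}$. For $\phi\in L^2$,
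\[
\dual{\mathsf M_n^{-1}\Pi_n\phi}\phi=\sup_{\varphi\in E_n}\big(2\dual\phi\varphi-\dual{m_n\varphi}\varphi\big)\leqslant\int_{\T^d}\frac{\phi^2}{m_n}\,\ud x.
\]
Thus $(w_n,V_n)$ satisfies \eqref{EI} with $\nu=0$, and its initial energy tends to $\mathcal E(0)$. The proof of Proposition~\ref{pro:crude} shows that the solution is global, and that $R_n=\sup_{[0,T]}(\|V_n\|+\|w_n\|_{H^1})$ has all its moments bounded uniformly in $n$.

\textbf{Step 2. Compactness.} Let
\[
\Xi_n(t)=\int_0^t\tfrac\mu2m_n'V_n^2\,\ud s,\qquad D_n(t)=\int_0^t\dual{g_nV_n}{V_n}\,\ud s.
\]
The processes $w_n$, $\Xi_n$ and $D_n$ are Lipschitz in time, with values in $L^2$, $L^1$ and $\R$, and with constants at most $C(1+R_n^2)$. By \eqref{Gal} and Kolmogorov's criterion, $p_n$ is bounded in expectation in $C^{1/4}([0,T];H^{-s_0})$. It is also bounded by $CR_n$ in $L^2$. By Ascoli's theorem, the laws of $(w_n,p_n,\Xi_n,D_n,W,R_n)$ are tight in
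\[
C\big([0,T];L^2\times H^{-s_0}\times H^{-s_0}\times\R\times\mathfrak U_{-1}\big)\times\R.
\]
By Skorokhod's theorem we may assume, after extracting a subsequence and changing the probability space, that these variables converge almost surely. The equation \eqref{Gal} and the energy inequality are preserved, with the $n$-th copy of $W$.

Let $(w,p,\Xi,D,W)$ be the limit of the first five components, and take the augmented filtration that it generates. Independence of the increments of $W$ from the past is preserved in the limit. Hence $W$ is a Wiener process for this filtration.

Almost surely $\sup_nR_n<\infty$. So, for every $t$, $w_n(t)\rightharpoonup w(t)$ in $H^1$. Any weak limit point $V^*$ of $V_n(t)$ in $L^2$ satisfies $\mu m(w(t))V^*=p(t)$. Therefore $V_n(t)\rightharpoonup V(t):=p(t)/(\mu m(w(t)))$. It follows that $V=w_t$, and that item 1 of Definition~\ref{def:sol} holds.

\textbf{Step 3. The defect.} Let $a$ be bounded and continuous. Then $a(w_n)V\to a(w)V$ strongly in $L^2((0,T)\times\T^d)$. Consequently,
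\[
a(w_n)V_n^2-a(w)V^2-a(w_n)(V_n-V)^2\rightharpoonup0\quad\text{in }L^1((0,T)\times\T^d).
\]
Define
\[
\tilde\Xi=\Xi-\int_0^\cdot\tfrac\mu2m'V^2\,\ud s,\qquad\tilde D=D-\int_0^\cdot\dual{gV}V\,\ud s.
\]
We take $a=m'$ and $a=g$, and use $\kappa|m'|\leqslant2g$. For $t_1<t_2$ this gives
\[
\kappa\,\TV{\tilde\Xi(t_2)-\tilde\Xi(t_1)}\leqslant\mu\lim_n\int_{t_1}^{t_2}\!\int_{\T^d}g_n(V_n-V)^2\,\ud x\,\ud s=\mu\big(\tilde D(t_2)-\tilde D(t_1)\big).
\]
The function $\tilde D$ is Lipschitz. Hence $\tilde\Xi$ is Lipschitz in the Hilbert space $H^{-s_0}$, and it is the integral of its derivative. Let $\nu(t)=\lim_jj\big(\tilde\Xi(t)-\tilde\Xi(t-1/j)\big)$ where this limit exists, and $\nu(t)=0$ elsewhere. This process is progressively measurable. Since the total variation is lower semicontinuous,
\begin{equation}\label{defect}
\frac\kappa\mu\int_0^t\TV\nu\,\ud s\leqslant\tilde D(t).
\end{equation}

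\textbf{Step 4. Passage to the limit.} For each $t$, $H_n\to H$ strongly and $H_nV_n\rightharpoonup HV$ weakly in $L^2$. By \eqref{noise} and dominated convergence, \cite[Lemma 2.1]{DGT} applies to the stochastic integrals in \eqref{Gal} and in the energy inequality. Testing \eqref{Gal} against trigonometric polynomials, we obtain \eqref{weq}.

In the energy inequality we use $\liminf_n\mathcal E_n(t)\geqslant\mathcal E(t)$, the convergence $D_n\to D$, and \eqref{defect}. This gives \eqref{EI} for a.e.\ $t$. Its left-hand side is lower semicontinuous in $t$ and its right-hand side is continuous, so it holds for all $t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:limit}]
\textbf{Step 1. Uniqueness.} Let $\bw_1,\bw_2$ be two solutions, and let $\tau_R$ be the first time at which $\|\bw_1\|_{H^1}+\|\bw_2\|_{H^1}\geqslant R$. By (H2), or because $d=1$, $G$ is Lipschitz on the range of the solutions up to $\tau_R$. Let $r=\Theta(\bw_1)-\Theta(\bw_2)$ and $\eta(r)=(\delta^2+r^2)^{1/2}$. We repeat the proof of Proposition~\ref{pro:entropy} with $P=\Upsilon=\rho=\nu=0$ and $\omega=|r|$. Since $\eta''r^2\leqslant\delta$, we get
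\[
\E\|r(t\wedge\tau_R)\|_1\leqslant C_R\,\delta+C_R\int_0^t\E\|r(s\wedge\tau_R)\|_1\,\ud s.
\]
Letting $\delta\to0$ and then $R\to\infty$ gives $r=0$.

\textbf{Step 2. Existence.} By It\^o's formula, \eqref{limtheta} is equivalent to
\[
\ud\bw=\Big[\frac{\Delta\bw}{g(\bw)}+\tilde G(x,\bw)\Big]\ud t+S(\bw)\,\ud B,\qquad\tilde G=\frac Gg-\frac{g'S^2q}{2g}.
\]
The function $\tilde G$ is locally Lipschitz and has linear growth. Let $\bw_n\in E_n$ solve the projection of this equation by $\Pi_n$, with initial value $\Pi_n\mathcal C(u_0)$. It\^o's formula, Young's inequality and \eqref{HSbound} show that $X=1+\|\bw_n\|_{H^1}^2$ satisfies
\[
\ud X+c_*\|\Delta\bw_n\|^2\,\ud t\leqslant CX\,\ud t+\ud M,\qquad\ud\langle M\rangle\leqslant CX^2\,\ud t.
\]
By Lemma~\ref{lem:G}, the variables $\bar Z_n$ associated with $\bw_n$ have all their moments bounded. The equation then bounds $\bw_n$ in expectation in $C^{1/4}([0,T];L^2)$. So the laws of $\bw_n$ are tight in $C([0,T];L^2)$.

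Given two subsequences, we apply Skorokhod's theorem to the pair, together with $W$ and the two variables $\bar Z_n$. Along each subsequence, almost surely, $\bw_n$ converges in $C([0,T];L^2)$ and $\Delta\bw_n$ converges weakly in $L^2((0,T)\times\T^d)$. The functions $1/g(\bw_n)$ and $\tilde G(\cdot,\bw_n)$ converge strongly in the latter space. With \cite[Lemma 2.1]{DGT}, both limits solve the equation on a common basis. They are continuous in $H^1$ by \cite[Theorem 4.2.5]{LR}, applied to the triple $H^2\subset H^1\subset L^2$.

By Step 1 the two limits coincide. So $\bw_n$ converges in probability on the original basis, by \cite[Lemma 1.1]{GK}. The limit is a solution by the same argument, and the moments of $\bar Z$ are finite by Fatou's lemma. The law of $\bw_n$ does not depend on the basis, and hence neither does that of $\bw$.
\end{proof}

\section{It\^o formula}\label{app:Ito}

An It\^o process in $L^2(\T^d)$ is an adapted process such that $\ud\phi=\phi_0\,\ud t+\sum_k\phi_k\,\ud\beta_k$, with $\int_0^T(\|\phi_0\|+\sum_k\|\phi_k\|^2)\,\ud t<\infty$ a.s. By the stochastic Fubini theorem, it has a version which is a real It\^o process for a.e.\ $x$. This is the version to which we apply the scalar It\^o formula. The following product rule allows one factor to be rougher. It is close to \cite[Proposition B.2]{GV2}.

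\begin{pro}\label{pro:Ito}
Let $P$ be adapted and weakly continuous in $L^2$, and suppose that, in the sense of distributions,
\[
\ud P=(\dv\mathbf b+b_0+\nu)\,\ud t+\sum_kP_k\,\ud\beta_k.
\]
Assume that the coefficients are progressively measurable, with
\[
\int_0^T\Big(\|\mathbf b\|^2+\|b_0\|_1+\TV\nu+\sum_k\|P_k\|^2\Big)\ud t<\infty\quad\text{a.s.}
\]
Let $\phi$ be an It\^o process in $L^2$ with paths in $L^2(0,T;H^1)\cap L^\infty((0,T)\times\T^d)$. Then, almost surely, for all $t$,
\begin{align*}
\big[\dual P\phi\big]_0^t={}&\int_0^t\Big[-\dual{\mathbf b}{\nabla\phi}+\dual{b_0}\phi+\dual P{\phi_0}+\sum_k\dual{P_k}{\phi_k}\Big]\ud s\\
&+\sum_k\int_0^t\big[\dual{P_k}\phi+\dual P{\phi_k}\big]\ud\beta_k+\Lambda(t),
\end{align*}
where $|\Lambda(t)|\leqslant\int_0^t\|\phi\|_\infty\TV\nu\,\ud s$. If $\phi$ is continuous in $x$, then $\Lambda(t)=\int_0^t\dual\nu\phi\,\ud s$.
\end{pro}

\begin{proof}[Proof of Proposition~\ref{pro:Ito}]
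The process $P$ is an It\^o process in $H^{-s_0}$, and $\phi^\eps=e^{\eps\Delta}\phi$ is one in $H^{s_0}$. The Hilbert space It\^o formula for the duality pairing gives the identity for $\phi^\eps$, with $\Lambda^\eps=\int_0^\cdot\dual\nu{\phi^\eps}\,\ud s$.

The heat semigroup is self-adjoint. It is also contractive and strongly continuous on $L^1$, $L^2$ and $H^1$. By dominated convergence, for each $t$, every term other than $\Lambda^\eps$ converges in probability to the corresponding term for $\phi$. For the term in $b_0$, we write $\dual{b_0}{\phi^\eps}=\dual{e^{\eps\Delta}b_0}\phi$. Hence $\Lambda^\eps(t)$ converges too, and its limit satisfies the stated bound because $\|\phi^\eps\|_\infty\leqslant\|\phi\|_\infty$. If $\phi$ is continuous in $x$, then $\phi^\eps\to\phi$ uniformly in $x$, which identifies the limit. All terms are continuous in $t$, so the statement holds for all $t$ simultaneously.
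\end{proof}

\end{document}
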